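# Infinitely many compactons of the generalized K(m,m) equations

Claude

*Autonomous unpublished manuscript*

**Abstract.** The known nonnegative compactons of the generalized $K(m,m)$ equation of order $2N+1$ are powers of a cosine, and they require $N-1$ relations between the coefficients. We prove that these relations are not necessary. For every $N\ge2$ and every $m>1$ outside a discrete subset of $(1,2N+1)$, single-hump compactons exist for infinitely many inequivalent coefficient vectors, which satisfy no common polynomial relation. For the fifth-order equation we show that the admissible values of the scaling invariant are isolated, and we find their asymptotic distribution.

## 1. Introduction

Rosenau and Hyman [1] found that nonlinear dispersion can produce solitary waves with compact support, which they called compactons. A recent account of their $K(m,m)$ equation is given in [2]. We study its generalization

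$$u_t+\sum_{k=0}^{N}\alpha_k\,\partial_x^{2k+1}u^m=0,\qquad m>1,\quad \alpha_k\neq0. \tag{1}$$

Explicit compactons of higher-order equations were obtained in [3–5]. Kudryashov and Prilipko [6] constructed waves of Eq. (1) proportional to $\cos^{2N/(m-1)}(Bz)$. They gave them in full for $N\le4$ and gave the amplitude for general $N$. Up to scaling, these waves exist for one coefficient vector for each $N$ and $m$. Galaktionov [7] argued from a count of dimensions that nonnegative compactons are not generic for $N\ge2$. Such a count does not say whether any other coefficients carry one.

By a *compacton* we mean a distributional solution $u=y(x-C_0t)$, where $y\ge0$ is continuous and $\{y>0\}$ is a nonempty bounded interval. Repeating a compacton end to end gives a periodic wave that touches zero, as in [6]. We call $(\alpha_0,\dots,\alpha_N)$ *admissible* if Eq. (1) has a compacton. We prove two results.

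* For $N=2$ and every $m>1$, the admissible values of $\alpha_0\alpha_2/\alpha_1^2$ are isolated. For $m=2$, for all $m\ge3$, and for all but a discrete set of the remaining $m$, they form an infinite sequence $\kappa_k\sim m^2/((m-1)k)^2$ (Theorem 1).
* For every $N\ge2$, all $m\ge2N+1$, and all but a discrete set of smaller $m$, there are infinitely many inequivalent admissible vectors. No polynomial relation between the coefficients is necessary (Theorem 2).

We add one high frequency to the dispersion operator. Each edge of the compacton then emits an oscillation, and we tune the frequency so that the two oscillations cancel. The use of an inner equation and its Stokes constant comes from the theory of embedded solitons [8–10]. Here the inner region is the edge of the support, and the oscillation is only algebraically small.

Section 2 develops the method. Section 3 treats $N=1$ and recalls the explicit solutions. Sections 4 and 5 treat $N=2$ and general $N$.

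## 2. Method applied

Put $q=1/m$, $\nu=1/(1-q)$, $z=x-C_0t$, $D=d/dz$ and $(f*g)(z)=\int_0^zf(z-\tau)g(\tau)\,d\tau$. We write $f\asymp g$ if $f/g$ lies between two positive constants.

### 2.1. The edge solution

For a compacton, $V=y^m$ satisfies $\sum\alpha_kD^{2k}V=C_0V^q$, because the constant of integration vanishes outside the support. Hence $V\in C^{2N}(\mathbb R)$.

Let $P$ be a real even polynomial in $D$ of order $2N$ with positive leading coefficient. Its *kernel* $K$ is the function for which $K*f$ solves $PV=f$ with zero Cauchy data at $0$. Near $0$ we have $K\asymp z^{2N-1}$.

Take $P=\alpha_N^{-1}\sum\alpha_kD^{2k}$ and place the left end of the support at $0$. Then $V=(C_0/\alpha_N)K*V^q$, so $C_0/\alpha_N>0$. After rescaling $V$ we obtain

$$PV=V^q,\qquad V=K*V^q. \tag{2}$$

Volterra equations of this type are classical [11]. We use the following comparison principle.

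**Lemma 1.** *Let $K>0$ on $(0,\delta]$. Let $V_1,V_2\ge0$ be continuous on $[0,\delta]$, with $V_2>0$ on $(0,\delta]$. If $V_1\le K*V_1^q$ and $V_2\ge K*V_2^q$, then $V_1\le V_2$.*

*Proof.* Fix $\varepsilon>0$. The inequality $V_1(z-\varepsilon)<V_2(z)$ holds at $z=\varepsilon$. At a first point of equality we would have
$$V_2(z)\ge (K*V_2^q)(z)>(K*V_1^q)(z-\varepsilon)\ge V_1(z-\varepsilon),$$
which is impossible. Let $\varepsilon\to0$. ∎

Let $w=z^{2N}$, or let $w=z^{2N}/(1+z^2)$ with $N\ge2$. If $K\asymp w/z$ on $(0,\delta]$, then $K*w^{\nu-1}\asymp w^\nu$ there. Small and large multiples of $w^\nu$ are therefore sub- and supersolutions of (2). Monotone iteration and Lemma 1 give exactly one positive solution on $(0,\delta]$, and it satisfies $V\asymp w^\nu$. We continue it to its maximal interval of positivity $(0,\ell)$ and call it the *edge solution* of $P$.

A compacton of a given speed is thus unique up to translation. Its reflection is also a compacton, so it is symmetric. Conversely, an edge solution with a point of symmetry is a compacton. The coefficients are therefore admissible if and only if

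$$V'(L)=V'''(L)=\dots=V^{(2N-1)}(L)=0\quad\text{for some }L\in(0,\ell). \tag{3}$$

**Lemma 2.** *Let $K$ depend holomorphically on $\zeta$ in a polydisc about $0$, be real for real $\zeta$, and satisfy $|K|\le Cw/z$ on $(0,T]$. Suppose that for $\zeta=0$ and $q=q_0\in(0,1)$ we have $K\ge0$ on $(0,\delta T]$, and that (2) has a solution $V_0\asymp w^{\nu}$ on $(0,T]$.*

*Then for $|\zeta|,|q-q_0|<\rho$, the equation $V=K*V^q$ has a solution $V=w^\nu e^{\phi}$ with $|\phi|\le C'$. The function $\phi$ is holomorphic in $(\zeta,q)$ and real for real parameters. The numbers $\rho$ and $C'$ depend on the constants in the hypotheses but not on $T$.*

*Proof.* We solve $e^{-\phi}w^{-\nu}K*(w^{\nu-1}e^{q\phi})=1$ in the space of bounded continuous functions on $(0,T]$. Both $w$ and $w/z$ increase. Hence, for $\operatorname{Re}\nu>1$, the left side is holomorphic and bounded on bounded sets, uniformly in $T$.

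Its derivative in $\phi$ at the base point is $q_0A-I$, where $A\psi=V_0^{-1}K*(V_0^{q_0}\psi)$. For $z\le\delta T$ the operator $A$ is an average, so it has norm $1$ there. For $z\ge\delta T$ its integral kernel is $O(1/T)$. The Neumann series on the first interval and Gronwall's inequality on the second bound $(I-q_0A)^{-1}$ uniformly. The implicit function theorem and Cauchy's estimates now give a uniform radius $\rho$. ∎

For real parameters this solution is positive, so it is the edge solution. In particular, edge solutions depend analytically on the coefficients of $P$.

Now let $P=\prod_{j=1}^N(D^2+\omega_j^2)$ with $0<\omega_1<\dots<\omega_N$. Then $K=\sum\gamma_j\sin\omega_jz$ with all $\gamma_j\ne0$, and for $0\le l<N$,

$$V^{(2l+1)}(L)=(-1)^l\sum_{j=1}^N\gamma_j\omega_j^{2l+1}\Phi_j,\qquad \Phi_j=\int_0^LV^q\cos\omega_j(L-z)\,dz. \tag{4}$$

By Vandermonde's determinant, (3) is equivalent to $\Phi=(\Phi_1,\dots,\Phi_N)=0$. We call $\omega\in\mathbb R^N$ *regular* if, for $L=\pi/2$,

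$$\Phi(\omega)=0,\qquad \det\frac{\partial\Phi}{\partial\omega}\neq0,\qquad V'>0\text{ on }(0,L),\qquad V''(L)<0.$$

A regular vector gives a single-hump compacton of width $\pi$. Multiplying $P$ by a positive factor does not affect regularity.

### 2.2. Adding a high frequency

Fix $n\ge1$ and put $\mu=2n\nu$ and $p=\mu-2n=2n/(m-1)$. Let $P_\omega=\prod_{j=1}^n(D^2+\omega_j^2)$ have kernel $K_\omega$. Choose $\omega^0\in\mathbb R^n$ and $L>0$ such that the edge solution $V_0$ of $P_{\omega^0}$ is positive on $(0,L]$. The choice $\omega^0=0$ is allowed. Consider

$$(1+\lambda^{-2}D^2)P_\omega V=V^q,\qquad \lambda=\Lambda+\xi,\quad\Lambda\to+\infty. \tag{5}$$

Here $\Lambda$ is real, while $\xi$ and $\omega-\omega^0$ are small and may be complex. The kernel of (5) is $K_\omega'*(1-\cos\lambda z)$. It tends to $K_\omega$ uniformly on $[0,L]$.

Introduce the inner variables
$$s=\Lambda z,\quad T=\Lambda L,\quad \sigma=\lambda/\Lambda,\quad v(s)=\Lambda^\mu V(s/\Lambda),\quad F=v^q,$$
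and let $g_0(s)=\Lambda^{2n-1}K_\omega(s/\Lambda)$. Then

$$v=g*F,\qquad g=g_0'*(1-\cos\sigma s),\qquad h+\sigma^{-2}h''=F,\qquad h=\prod_{j=1}^n\Big(\frac{d^2}{ds^2}+\frac{\omega_j^2}{\Lambda^{2}}\Big)v. \tag{6}$$

The functions $e^{\pm i\sigma s}$ are uniformly bounded on $[0,T]$. For $j\le2n-1$ we have
$$g^{(j)}=g_0^{(j+1)}*(1-\cos\sigma s)+g_0^{(j)}(0)(1-\cos\sigma s).$$
With $w=s^{2n+2}/(1+s^2)$, it follows that on $(0,T]$

$$|g|\le Cw/s,\qquad |g^{(j)}|\le Cs^{2n-1-j}\quad(j\le2n-1). \tag{7}$$

Take first $\omega=\omega^0$ and $\xi=0$. For some $\delta>0$ we have $g_0'\asymp s^{2n-2}$ on $(0,\delta T]$. Hence $g\asymp w/s$ and $v\asymp w^\nu$ there. By the Arzelà–Ascoli theorem and Lemma 1, $V\to V_0$ uniformly on $[0,\delta L]$. Gronwall's inequality extends this convergence to $[0,L]$.

Thus $v\asymp w^\nu$ on all of $(0,T]$. By Lemma 2, $v$ extends holomorphically to a polydisc in $(\omega,\xi,q)$ that does not depend on $\Lambda$, and $|v|\asymp w^{\operatorname{Re}\nu}$ on it. In the next lemma $\mu$ and $p$ stand for their real parts.

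**Lemma 3.** *Let $0<\eta<1$ and $j\ge0$. Uniformly in $\Lambda$, in the polydisc and in $1\le s\le T$,*

$$|v^{(j)}|\le Cs^{\max(\mu-j,\eta)},\qquad |F^{(j)}|\le Cs^{\max(p-j,\eta-2n)},\qquad |h^{(j)}|\le Cs^{\max(p-j,\eta)}.$$

*Proof.* For $j\le2n-1$ the first bound follows from $v^{(j)}=g^{(j)}*F$ and (7). Suppose that it holds up to some order $j\ge2n-1$.

For $l\le j$, the derivative $F^{(l)}$ is a linear combination of terms $F\prod_i(v^{(l_i)}/v)$ with $\sum l_i=l$. Each factor in the product is $O(s^{-\min(l_i,\mu-\eta)})$. The second bound therefore holds up to order $j$.

Put $l=j+1-2n$, so that $l+1\le j$. By (6),

$$h^{(l)}(s)=F^{(l)}(s)-\int_1^s\cos\sigma(s-\tau)\,F^{(l+1)}(\tau)\,d\tau+c_1e^{i\sigma s}+c_2e^{-i\sigma s}.$$

The constants $c_1,c_2$ are bounded, because (6) bounds each derivative of $v$ at $s=1$. This gives the third bound at order $l$.

Finally, $v^{(j+1)}-h^{(l)}$ is a combination with bounded coefficients of the terms $\Lambda^{2i-2n}v^{(2i+l)}$, $0\le i<n$. Since $\Lambda^{-1}\le L/s$, the first bound holds at order $j+1$. ∎

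Define

$$J_M^\pm(s)=\int_0^sF(\tau)e^{\mp i\sigma\tau}d\tau+e^{\mp i\sigma s}\sum_{j=0}^{M-1}\frac{F^{(j)}(s)}{(\pm i\sigma)^{j+1}},\qquad (J_M^\pm)'=\frac{e^{\mp i\sigma s}F^{(M)}}{(\pm i\sigma)^M}. \tag{8}$$

For $M>\mu$, Lemma 3 gives

$$|J_M^\pm(s)-J_M^\pm(s_0)|\le Cs_0^{\eta-1},\qquad 1\le s_0\le s\le T. \tag{9}$$

For $\omega=0$ and $\xi=0$ the function $v$ does not depend on $\Lambda$. It is the edge solution $\mathcal V$ of the inner equation

$$v^{(2n+2)}+v^{(2n)}=v^q,\qquad\text{with kernel}\quad \mathcal K_n=\frac{s^{2n-2}}{(2n-2)!}*(1-\cos s)>0. \tag{10}$$

Thus $\mathcal V$ satisfies Lemma 3 on all of $[1,\infty)$. We define its *Stokes constant* by

$$S_n(q)=\lim_{s\to\infty}J_M^+(s)\qquad(v=\mathcal V,\ \sigma=1).$$

Every $M>p$ gives the same limit, since $F^{(j)}\to0$ for $j>p$. The estimate (9) is uniform for complex $q$ near any $q_0\in(0,1)$. Hence **$S_n$ is analytic on $(0,1)$**.

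**Proposition 4.** *Let $\omega^0\in\mathbb R^n$ be regular, let $L=\pi/2$, and suppose that $S_n(q)\ne0$. Put $\theta_n=1-\frac2\pi\arg S_n(q)$. Then the zeros $(\omega,\lambda)$ of $\Phi$ for Eq. (5), with $\omega$ near $\omega^0$ and $\lambda$ large, form a single infinite sequence $(\omega^{(k)},\lambda_k)$. They are regular, and*

$$\omega^{(k)}\to\omega^0,\qquad\lambda_k-2k\to\theta_n.$$

*Proof. Step 1: a modified system.* Fix $M>\mu$ and put
$$\Psi=\tfrac12\big[e^{i\lambda L}J_M^+(T)+e^{-i\lambda L}J_M^-(T)\big].$$

Let $(\omega,\xi)$ be real and $\Lambda\to\infty$. The uniform bounds and Lemma 1 show that $V$ tends to the edge solution of $P_\omega$ on $[0,L]$. They also show that $v\to\mathcal V$ locally uniformly, and by Lemma 3 the derivatives converge as well. Then (9) gives $J_M^+(T)\to S_n$ and $J_M^-(T)\to\overline{S_n}$.

These two quantities and $\Phi_1,\dots,\Phi_n$ are holomorphic and uniformly bounded in $(\omega,\xi)$. By Vitali's theorem, on a smaller polydisc,

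$$(\Phi_1,\dots,\Phi_n,\Psi)=\big(\Phi^0(\omega),\ |S_n|\cos(\lambda L+\arg S_n)\big)+o(1)\quad\text{in }C^1.$$

Here $\Phi^0$ is the map (4) for $P_\omega$. For real $\omega$ near $\omega^0$, the zeros of the main term are $(\omega^0,2k+\theta_n)$, and they are nondegenerate. For large $\lambda$ the left side therefore has exactly one zero near each of them, and no other zeros. These zeros are nondegenerate.

*Step 2: equivalence with $\Phi=0$.* By (8),

$$\Lambda^{-p-1}\Psi=\Phi_{n+1}+\sum_{j<M,\ j\text{ odd}}(i\lambda)^{-j-1}(V^q)^{(j)}(L).$$

The numbers $X_l=\lambda^{-l}V^{(l)}(L)$, $0\le l\le2n+1$, are bounded by Lemma 3, and $X_0$ is bounded away from zero. In the variable $\lambda z$, Eq. (5) has bounded coefficients. Hence $\lambda^{-j}(V^q)^{(j)}(L)$ is a smooth function of $(X,\omega,1/\lambda)$.

For odd $j$ this function vanishes when $X_1=X_3=\dots=X_{2n+1}=0$, by reflection symmetry. It is therefore a combination of $X_1,X_3,\dots,X_{2n+1}$ with smooth bounded coefficients. In (4), the coefficient of $\Phi_{n+1}$ in each of these numbers is $\pm\gamma_{n+1}=\pm\lambda/P_\omega(i\lambda)=O(\lambda^{1-2n})$. Consequently

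$$\Lambda^{-p-1}\Psi=\big(1+O(\lambda^{-2n})\big)\Phi_{n+1}+\sum_{j\le n}c_j\Phi_j$$

with smooth coefficients. The two systems have the same zeros, and nondegeneracy carries over.

*Step 3: shape.* Take $\Lambda=\lambda_k$ and $\omega=\omega^{(k)}$. We have $v'=g'*F>0$ near $0$. As long as $v'>0$, we have $h=(1-\cos s)*F'>0$. Since $v'=g_0'*h$ and $g_0'>0$ on $(0,\delta T]$, the derivative $v'$ cannot vanish on that interval.

Lemma 3 with $\eta<p$ gives $h-F=-h''=o(\Lambda^p)$ on $[\delta T,T]$. Thus $P_\omega V-V^q\to0$ uniformly on $[\delta L,L]$, and $V\to V_0$ in $C^2$ there. Since $V'(L)=0$, the conditions $V'>0$ on $(0,L)$ and $V''(L)<0$ are inherited from $V_0$. ∎

## 3. Compactons of the K(m,m) equation

Put $\mu_1=2m/(m-1)$, so that $\mu_1-2=q\mu_1$. The identity

$$(D^2+b^2)\sin^bz=b(b-1)\sin^{b-2}z \tag{11}$$

shows that the edge solution of $D^2+\omega^2$ is a multiple of $\sin^{\mu_1}(\omega z/\mu_1)$. This is the Rosenau–Hyman compacton. The function $\Phi_1=V'(\pi/2)$ has a simple zero at $\omega=\mu_1$, so **$\omega=\mu_1$ is regular**.

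Applying (11) $N$ times shows that a multiple of $\sin^{N\mu_1}z$ is a compacton for
$$P=\prod_{j=0}^{N-1}\big(D^2+(N\mu_1-2j)^2\big).$$
This is the solution of [6] in factored form. For $N=2$ it corresponds to the single value $\alpha_0\alpha_2/\alpha_1^2=4m^2(m+1)^2/(5m^2+2m+1)^2$.

## 4. Compactons of Eq. (1) in the case N = 2

### 4.1. The admissible values are isolated

For a compacton, $\alpha_0\int V=C_0\int V^q$. Hence $\alpha_0$ has the sign of $C_0$ and of $\alpha_2$. Scaling reduces the equation to

$$V''''+aV''+V=V^q,\qquad a=\frac{\alpha_1\operatorname{sgn}\alpha_2}{\sqrt{\alpha_0\alpha_2}}. \tag{12}$$

The edge solution has the first integral

$$V'V'''-\tfrac12V''^2+\tfrac a2V'^2=\frac{V^{q+1}}{q+1}-\frac{V^2}2. \tag{13}$$

The right side is positive for $0<V<V_*=(2/(1+q))^\nu$, so $V'\ne0$ in this range. Note that $V_*>1$.

**Proposition 5.** *For every $m>1$, the admissible values of $a$ are positive and have no finite accumulation point.*

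*Proof.* Integrate (13) over the support of a compacton, and also integrate (12) multiplied by $V$. Eliminating $\int V^{q+1}$ gives

$$a(q+3)\int V'^2=(3q+5)\int V''^2+(1-q)\int V^2.$$

Hence $a>0$.

We claim that for every $a\ge0$ there is a point $z_1<\ell$ with $V(z_1)<V_*$ and $V'(z_1)<0$. Otherwise $\ell=\infty$, since a sublinear equation has no blow-up, and there are two possibilities.

* $V\ge V_*$ for all large $z$. Then $(V''+aV)''=V^q-V\le-c<0$. So $V''\le V''+aV\to-\infty$, which contradicts $V>0$.
* $V$ increases to a finite limit. By (12) and interpolation, its derivatives up to order four tend to $0$. Then (12) forces the limit to be $1$, whereas (13) forces it to be $V_*$.

This proves the claim. After $z_1$ the solution decreases as long as it is positive. Any point $L$ in (3) therefore satisfies $L<z_1$ and $V(L)\ge V_*$. The same $z_1$ serves for all nearby $a$.

Suppose that distinct admissible values $a_k$ converge to $a_*$. Along a subsequence the points of symmetry converge to some $L_*\in(0,z_1]$, and $V'=V'''=0$ at $(a_*,L_*)$. The derivatives $V''$ and $V''''$ cannot both vanish there, because (12) would then give $V=1<V_*$.

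One of the equations $V'(L)=0$ and $V'''(L)=0$ can therefore be solved for an analytic function $L(a)$. The other equation becomes analytic in $a$ and holds at infinitely many $a_k$, so it holds for all $a$ near $a_*$. The set of accumulation points is thus both open and closed in $\mathbb R$. It contains no negative number, so it is empty. ∎

### 4.2. The Stokes constant

**Lemma 6.** *$S_1(q)\ne0$ for $0<q\le1/3$ and for $q=1/2$.*

*Proof.* Let $v=\mathcal V$ solve (10) with $n=1$. Then $v'=(1-\cos s)*F>0$ and $v''=\sin*F=(1-\cos s)*F'\in[0,2F]$. For large $s$ we have $v\asymp s^{p+2}$ and $F\asymp s^p$. The first integral is

$$v'^2-E=v''^2-2v'v''',\qquad E=\frac{2v^{1+q}}{1+q}. \tag{14}$$

Suppose that $S_1=0$. Since $p\le2$, this means that

$$e^{is}J_3^+=v'''-F'+i(v''-F+F'')\to0. \tag{15}$$

*The case $q\le1/3$.* Here $p\le1$, so $F'$ is bounded, and (15) shows that $v'''$ is bounded. Differentiating $F=v^q$ then gives $F''=O(s^{p-2})$ and $F'''=O(s^{-2})$. By (8), $J_3^+=O(1/s)$. Hence
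$$v'''=F'+O(1/s),\qquad v''''=F-v''=O(1/s).$$
Equation (14) first gives $v'^2-E=O(s^{2p})$. Substituting this back into (14), with $F'=qFv'/v$, gives

$$v'^2-E=\frac{1-3q}{1+q}F^2+O(s^p),\qquad (v'^2-E)'=-2v'v''''=O(s^p). \tag{16}$$

We now take $v$ as the independent variable, a standard reduction for fourth-order equations [12]. For $W=(v')^{3/2}$, Eq. (14) becomes $\frac43W_{vv}=EW^{-5/3}-W^{-1/3}$. Put $W=E^{3/4}R$ and let a dot denote $d/d\log v$. Then

$$\ddot R+\frac{1+3q}2\dot R-\beta R=-\Omega\,U'(R), \tag{17}$$

where
$$\beta=\tfrac3{16}(1+q)(1-3q),\qquad \Omega=\tfrac38(1+q)v^{1-q},\qquad U=\tfrac32\big(R^{1/3}-R^{-1/3}\big)^2.$$
As $s\to0$ we have $v\asymp s^{4\nu}$ and $v'=O(s^3F)$, so $R\to0$.

Put $r=R-1$, $b=(1+q)(1+5q)/16$, and

$$Q=\tfrac12\dot r^2+\tfrac{1+q}2r\dot r+\tfrac b2r^2-\beta r+\Omega U.$$

Equation (17) gives

$$\dot Q+2qQ=\big(\tfrac{1+q}2\beta+qb\big)r^2+\tfrac{1-3q}2\beta r+\tfrac{1+q}2\Omega\,(2U-rU'). \tag{18}$$

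The left side equals $F^{-2}\,d(F^2Q)/d\log v$. The right side is positive for $r>0$: the function $\sqrt U$ is concave for $R\ge1$ and vanishes at $R=1$, so $rU'\le2U$.

By (16), $r=O(s^{-2})$ and $\dot r=O(s^{-p-1})$ as $s\to\infty$. When $q=1/3$ we have $r=O(s^{-3})$ and $\beta=0$. Since $\Omega\asymp s^2$, in all cases $F^2Q\to0$.

If $q<1/3$, then (16) shows that $r>0$ for large $s$. So $r$ has a last zero, and $Q\ge0$ there. After this point $F^2Q$ increases strictly. This contradicts $F^2Q\to0$.

If $q=1/3$, then $Q\asymp\dot r^2+\Omega r^2$ for large $s$. Since $2U-rU'=O(|r|^3)$, Eq. (18) gives $\dot Q+2qQ\ge-C|r|Q$. The function $|r|$ is integrable in $\log v$ at infinity, so $F^2Q\to0$ forces $Q=0$ for large $s$. Uniqueness for (17) then gives $R\equiv1$, which contradicts $R\to0$ at the edge.

*The case $q=1/2$.* Now $v=F^2$. Put $\chi=\frac16-v''''=v''-F+\frac16$. Then
$$\chi''+\chi=\tfrac16-F'',\qquad 2FF''=v''-2F'^2,$$
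and (14) reads
$$4F(F+1)F'^2=\tfrac43F^3+\big(F-\tfrac16+\chi\big)^2-4FF'\chi'.$$
Eliminating $F''$ and $F'^2$ gives

$$F^2(F+1)\chi''+FF'\chi'+\big(F^3+\tfrac32F^2+\tfrac1{12}\big)\chi=\tfrac14\chi^2+\tfrac1{144}. \tag{19}$$

The function
$$G=\tfrac12F^2(F+1)\chi'^2+\tfrac12\big(F^3+\tfrac32F^2+\tfrac1{12}\big)\chi^2-\tfrac1{12}\chi^3-\tfrac1{144}\chi$$
therefore satisfies
$$G'=\tfrac32FF'\big(F\chi'^2+(F+1)\chi^2\big)\ge0.$$

Relation (15) says that $\chi'\to0$ and $\chi''\to0$. Since $F''$ is bounded, so is $\chi$, and (19) gives $\chi\to0$. For $\varrho=(\chi^2+\chi'^2)^{1/2}$, Eq. (19) then yields
$$\varrho(s)\le C\int_s^\infty\big(\tau^{-2}\varrho+\tau^{-6}\big)\,d\tau .$$
Hence $\varrho=O(s^{-5})$ and $G\to0$. It follows that $G\le0$ everywhere. But $G>0$ wherever $\chi<0$. We therefore reach a contradiction by showing that $v''''(7)>1/6$.

For $0<s\le7$ put $X=s^2/150<1/3$ and

$$F_+=\frac{s^4}{1680}\Big(1-X+\frac7{10}X^2\Big),\qquad F_-=\frac{s^4}{1680}\Big(1-X+\frac23X^2-\frac13X^3\Big).$$

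The expression $1680^2s^{-4}\big[(F_\pm^2)''''+(F_\pm^2)''-F_\pm\big]$ equals, for the two signs respectively,

$$336X^2+13886.4X^3-16816.8X^4+17640X^5>0,$$
$$-400X^2-1288X^3-\tfrac{18200}3X^4+7360X^5-7480X^6+\tfrac{19000}3X^7<0.$$

Lemma 1 gives $F_-\le F\le F_+$ on $[0,7]$. We have $v''''=F-\sin*F$, and $\sin(7-\tau)\ge0$ for $4\le\tau\le7$. Hence

$$v''''(7)\ge F_-(7)-(\sin*F_+)(7)-\int_0^4(F_+-F_-)\,ds.$$

The integrals $I_j=(\sin*s^j)(7)$ satisfy $I_0=1-\cos7$ and $I_j=7^j-j(j-1)I_{j-2}$. Thus $I_4=1818.9\ldots$, $I_6=63081.8\ldots$ and $I_8=2232219.6\ldots$. It follows that

$$1680F_-(7)>1759,\qquad 1680(\sin*F_+)(7)<1468,\qquad 1680\int_0^4(F_+-F_-)\,ds<1.$$

Therefore $v''''(7)>290/1680>1/6$. ∎

### 4.3. The sequence of admissible coefficients

**Theorem 1.** *Let $N=2$ and $\kappa=\alpha_0\alpha_2/\alpha_1^2$.*

*(a) For every $m>1$ there is a bounded set $\Sigma_m\subset(0,\infty)$, with no accumulation point except possibly $0$, that has the following property. Eq. (1) has a compacton if and only if $\alpha_0,\alpha_1,\alpha_2$ have the same sign and $\kappa\in\Sigma_m$. For each speed of that sign the compacton is symmetric and unique up to translation.*

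*(b) Suppose that $S_1(1/m)\neq0$. This holds for $m=2$, for all $m\ge3$, and for all other $m>1$ outside a set whose only possible accumulation point is $1$. Then $\Sigma_m$ is an infinite sequence $\kappa_1>\kappa_2>\cdots$, and*

$$\kappa_k\sim\frac{m^2}{(m-1)^2k^2}\qquad(k\to\infty).$$

*For all large $k$ the compacton has a single hump.*

*Proof.* Part (a) follows from Section 2.1 and Proposition 5, since $\kappa=a^{-2}$. The statement about $m$ in (b) follows from Lemma 6 and the analyticity of $S_1$.

For $a>2$, scaling transforms (12) into (5) with $n=1$ and $a=\lambda/\omega+\omega/\lambda$. Apply Proposition 4 at $\omega^0=\mu_1$. It gives single-hump compactons for a sequence of values $a\sim2k/\mu_1$. These values are distinct, because $a$ and the width $\pi$ determine $(\omega,\lambda)$.

It remains to show that there are no other large admissible values. Scale (12) so that $\omega=\mu_1$. By Section 2.2, as $a\to\infty$ the edge solution converges uniformly on $[0,3\pi/4]$ to $V_0$, a multiple of $\sin^{\mu_1}z$.

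In this scaling the right side of the first integral is $V^{q+1}/(q+1)-\mu_1^2V^2/2$, and its positive zero is $\max V_0$. As in Proposition 5, a point of symmetry satisfies $L<3\pi/4$ and $V(L)\ge\max V_0$. Hence $L\to\pi/2$.

Rescale so that $L=\pi/2$. This gives a zero of $\Phi$ with $\omega$ close to $\mu_1$ and $\lambda$ large, and Proposition 4 lists all such zeros. The $k$-th admissible value is therefore $a_k\sim2k/\mu_1=(m-1)k/m$. ∎

## 5. Compactons of Eq. (1) for general N

We use the following consequence of the Borell–Brascamp–Lieb inequality [13, 14]. Let $b_1,b_2>0$, and let $f_1^{1/b_1}$ and $f_2^{1/b_2}$ be positive and concave on $(0,T)$, where $T\le\infty$. Then $(f_1*f_2)^{1/(b_1+b_2+1)}$ is concave on $(0,T)$.

**Lemma 7.** *If $n\ge2$ and $m\ge2n+3$, then $S_n(1/m)\ne0$.*

*Proof.* We have $\mathcal K_1=s*\sin s=s-\sin s$ and $\mathcal K_{n+1}=s*\mathcal K_n$. The quoted result shows that $\mathcal K_1^{1/3}$ is concave on $(0,\pi)$. It is also concave on $[\pi,2\pi]$, where $\mathcal K_1''\le0$. Hence $\mathcal K_2^{1/5}$ is concave on $(0,2\pi)$.

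For $s\ge2\pi$, the function $\mathcal K_2=s^3/6-s+\sin s$ satisfies
$$3\mathcal K_2\le s\mathcal K_2',\qquad 5s\mathcal K_2''\le12\mathcal K_2'.$$
The first inequality is $3\sin s\le s(2+\cos s)$, which is clear. The second is $s^2+5s\sin s+12\cos s\ge12$. It holds on $[2\pi,3\pi]$ because $\sin s\ge0$ there, and beyond $3\pi$ because $s^2-5s\ge24$.

Multiplying the two inequalities gives $5\mathcal K_2\mathcal K_2''\le4\mathcal K_2'^2$. So $\mathcal K_2^{1/5}$ is concave on $(0,\infty)$. By induction, $\mathcal K_n^{1/(2n+1)}$ is concave for all $n\ge2$.

Put $b=(2n+2)\nu$. For large $C$ the function $v_0=Cs^b$ is a supersolution of (10), and the iterates $v_{j+1}=\mathcal K_n*v_j^q$ decrease to $\mathcal V$. Since $(2n+1)+qb+1=b$, each $v_j^{1/b}$ is concave. Hence $\mathcal V^{1/b}$ is concave.

Now $qb=(2n+2)/(m-1)\le1$, so $F=\mathcal V^q$ is concave. Also $p<1$, so $F'$ decreases to $0$. Taking $M=1$ in (8) gives $S_n=-i\int_0^\infty F'e^{-is}ds$. Therefore

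$$\operatorname{Re}S_n=\int_0^\infty F''(s)(1-\cos s)\,ds<0.\qquad∎$$

Let $\mathcal E_N$ be the set of $m>1$ for which $S_n(1/m)=0$ for some $n<N$. By Lemmas 6 and 7 and analyticity, $\mathcal E_N$ is contained in $(1,2N+1)$, and its only possible accumulation point is $1$.

**Theorem 2.** *Let $N\ge2$, $m>1$, $m\notin\mathcal E_N$ and $\varepsilon>0$. Choose integers $k_2,\dots,k_N$ successively, each sufficiently large in terms of $\varepsilon$ and the preceding ones. Then there are numbers $\omega_j$ with*

$$\Big|\omega_1-\frac{2m}{m-1}\Big|<\varepsilon,\qquad|\omega_j-2k_j-\theta_{j-1}|<\varepsilon\quad(2\le j\le N),$$

*such that Eq. (1) with*

$$\sum_{k=0}^N\alpha_kD^{2k}=\prod_{j=1}^N(D^2+\omega_j^2)$$

*has a single-hump compacton of width $\pi$ for every speed $C_0>0$. In particular, there are infinitely many admissible vectors that are inequivalent under scaling. No nonzero polynomial in $\alpha_0,\dots,\alpha_N$ vanishes on all admissible vectors.*

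*Proof.* Start from the regular value $\mu_1$ of Section 3, and apply Proposition 4 for $n=1,\dots,N-1$. At each step the earlier frequencies move by an arbitrarily small amount. All the resulting $\alpha_k$ are positive. The scaling invariant $\omega_N/\omega_1$ can be made arbitrarily large, so infinitely many of these vectors are inequivalent.

For the last statement, take a nonzero polynomial in $\alpha_0,\dots,\alpha_N$. Substitute into it the coefficients of $c\prod_j(D^2+d^2r_j^2)$, where $r_j=\omega_j/\omega_1$. These coefficient vectors fill an open set, so the result is a nonzero polynomial in $c,d,r_2,\dots,r_N$. Admissibility does not depend on $c,d>0$. It therefore suffices to show that no nonzero polynomial in $r_2,\dots,r_N$ vanishes at all regular vectors.

We use induction on $N$, the case $N=1$ being trivial. Choose a regular vector of length $N-1$ at which the leading coefficient with respect to $r_N$ is nonzero. Along the sequence given by Proposition 4, this coefficient stays away from zero and $r_N\to\infty$. The polynomial is therefore nonzero for large $k$. ∎

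## 6. Conclusion

The relations under which Eq. (1) has a cosine compacton select only one admissible coefficient vector, up to scaling. We have shown that there are infinitely many others for every $N\ge2$ and every $m>1$ outside a discrete set. This includes all $m\ge2N+1$ and, for $N=2$, every integer $m\ge2$. Each new compacton also gives a periodic wave.

For the fifth-order equation we have proved that the admissible values are isolated for every $m>1$, which makes the nongenericity argued in [7] rigorous for Eq. (12). We have also found their asymptotic distribution.

We have not proved that the exceptional sets $\mathcal E_N$ are empty, or that the admissible set is discrete modulo scaling when $N\ge3$. The stability of the new waves is not addressed.
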